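\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathcal C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\EOP}{\hfill $\Box$}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Optimal Cyclic $(r,\delta)$ Locally Repairable Codes\\ of Super-Linear Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
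\maketitle

\begin{abstract}
An $(r,\delta)$-locally repairable code ($(r,\delta)$-LRC) is optimal when its minimum distance $d$ meets the Singleton-like bound. For fixed $r$, $\delta$ and $d>2\delta$, the known optimal cyclic LRCs over $\bF_q$ have length $O(q)$. We study how long they can be when $2\delta<d\le \ell$, where $\ell=r+\delta-1$. We first prove that, apart from bounded lengths, the length divides $q^m-1$, where $m$ is the order of $q$ modulo $\ell$. For prime $\ell$ we then attain this bound up to a constant factor, for every $m$ allowed by a necessary congruence condition, in two cases: for arbitrary $d$ if $\delta>m^2$, and for $d\le3\delta$ if $m\le\delta$. Thus optimal cyclic LRCs can have length of order $q^m$ with $m$ and $d$ both arbitrarily large. For $\delta\ge3$, $d\le3\delta$ and prime $\ell$, the exponent of the maximal length is determined completely. For $\delta=2$ we obtain quadratic length at distances $5$ and $6$. Finally, for prime $\ell$ and every $\delta\ge3$, the ratio of the length to $q$ is unbounded whenever $\delta$ is odd or $d$ is even.
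\end{abstract}

\section{Introduction}

Locally repairable codes allow a storage system to rebuild lost symbols from a few surviving ones~\cite{Gopalan}. Following Prakash et al.~\cite{Prakash}, an $[n,k,d]$ linear code $\C$ over $\bF_q$ is an {\it $(r,\delta)$-LRC} if each coordinate lies in a set $S$ with $|S|\le r+\delta-1$ and $d(\C|_S)\ge\delta$. Such a set is called a {\it repair set}. Every $(r,\delta)$-LRC satisfies
\begin{equation}\label{eq:singleton}
d\le n-k+1-\left(\left\lceil \frac kr\right\rceil-1\right)(\delta-1),
\end{equation}
and it is called {\it optimal} when equality holds.

Optimal cyclic LRCs with $n\mid(q-1)$ were found by Tamo et al.~\cite{Tamo} for $\delta=2$. Chen et al.~\cite{Chen2018,Chen2019} treated general $\delta$ and also the lengths $n\mid(q+1)$. Qiu, Zheng and Fu~\cite{QZF} unified and extended these constructions by writing the set of zeros as a product of two sets. For $d\le2\delta$ there are optimal cyclic LRCs of unbounded length~\cite{LXY,FangFu}. For $d>2\delta$ much less is known. The longest cyclic families recorded in~\cite{QFF} have $r=2$, $d=2\delta+2$ and length at most $(\delta+1)(q+1)$, and the difficulty of reaching super-linear length with cyclic codes is pointed out in~\cite{LEL}.

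Without cyclicity the picture is different. For $\delta=2$, Guruswami, Xing and Yuan~\cite{GXY} bounded the length by a polynomial in $q$ when $d\ge5$, and they constructed optimal LRCs of super-linear length. Further constructions appear in~\cite{XY,CMST,KWG}. In particular, length $\Omega(q^\delta)$ is reached in~\cite{CMST} for $2\delta<d\le3\delta$. The codes of quadratic length in~\cite{MQW} have $\delta$ growing with $q$. To our knowledge, for no fixed $r$, $\delta$ and $d>2\delta$ has a family of optimal {\it cyclic} LRCs with $n/q\to\infty$ been known.

This paper gives such families, together with a matching upper bound. Put $\ell=r+\delta-1$, assume $2\delta<d\le\ell$, and let $m$ be the order of $q$ modulo $\ell$.
\begin{itemize}
\item An optimal cyclic LRC of length $n\ge4\ell^4$ satisfies $\ell\mid n$ and $n\mid(q^m-1)$. If $\ell$ is prime, then $m$ must also be {\it admissible} in the sense of Definition~\ref{def:adm} (Theorem~\ref{thm:upper}).
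\item If $\ell$ is prime and $m\geq 2$ is admissible, then length $\Omega(q^m)$ is attained for infinitely many $q$ when $d\le3\delta$ and $m\le\delta$ (Theorem~\ref{thm:two}). It is also attained for {\it every} $d$ when $\delta>m^2$ (Theorem~\ref{thm:main}).
\item If $\ell$ is prime, $\delta\ge3$, and $\delta$ is odd or $d$ is even, then $n/q$ can be arbitrarily large (Theorem~\ref{thm:three}).
\end{itemize}
The distances of our codes are not obtained from the BCH bound or its variants. The greedy argument of~\cite{GXY} is not available either, since a cyclic code has no freely chosen columns. We instead choose the zeros one cyclotomic coset at a time. For any given error pattern, each coset either behaves generically or lowers the dimension of an algebraic variety, and the latter can happen only a bounded number of times.

Section~\ref{sec:prelim} sets up a family of cyclic LRCs and a rank criterion for optimality. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:qm} constructs codes that attain it, and Section~\ref{sec:three} treats all $\delta\ge3$. Section~\ref{sec:end} lists the cases that remain open.

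\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and admissible orders}

The following conventions are used throughout.
\begin{itemize}
\item The integers $r$, $\delta\ge2$ and $d$ are fixed, $\ell=r+\delta-1$, $h=d-\delta$, and $2\delta<d\le\ell$. Hence $\delta<h<r$.
\item Cyclic codes have length $n$ coprime to $q$. For a primitive $n$-th root of unity $\alpha$, the {\it defining set} of a cyclic code is the set of all $e\in\bZ_n$ such that $\alpha^e$ is a zero of the code.
\item $\R_N$ is the group of $N$-th roots of unity, and $\zeta$ is a primitive $\ell$-th root of unity.
\item For a vector $x$ and an integer vector $\mu$ we write $x^\mu=\prod_jx_j^{\mu_j}$.
\end{itemize}

\begin{define}\label{def:adm}
Let $\ell$ be prime. A divisor $m$ of $\ell-1$ is {\rm admissible} if $(\delta-1,h)$ is congruent modulo $m$ to $(0,0)$, $(1,0)$ or $(0,1)$.
\end{define}

If $q$ has order $m$ modulo the prime $\ell$, then the orbits of multiplication by $q$ on $\bZ_\ell$ are $\{0\}$ and orbits of size $m$. Since $\delta-1+h\le\ell-1$, the order $m$ is admissible exactly when there are disjoint $q$-invariant sets
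\begin{equation}\label{eq:LG}
L,G\subset\bZ_\ell,\qquad |L|=\delta-1,\qquad |G|=h .
\end{equation}
Note that $2$ is admissible if and only if $\delta$ is odd or $d$ is even. If $\delta\ge3$, every admissible $m$ is at most $\delta-1$.

\begin{lem}[Chebotar\"ev, see~\cite{SL}]\label{lem:cheb}
If $\ell$ is prime, every minor of the complex matrix $(\zeta^{ij})_{i,j\in\bZ_\ell}$ is non-zero.
\end{lem}

We call a prime $p\ne\ell$ {\it good} if the same statement holds over $\overline{\bF}_p$. By Lemma~\ref{lem:cheb}, all but finitely many primes are good.

\begin{lem}\label{lem:rough}
Let $\Phi$ be an integer polynomial, let $M\ge1$, and let $a$ be an integer coprime to $M$ with $\Phi(a)>0$. Let $Q$ be the largest divisor of $\Phi(a)$ whose prime factors divide $M$. If $q\equiv a\pmod{MQ}$, then $\Phi(q)/Q$ is an integer coprime to $M$.
\end{lem}
\pf We have $\Phi(q)\equiv\Phi(a)\pmod{MQ}$, so $\Phi(q)/Q\equiv\Phi(a)/Q\pmod M$. \EOP

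\medskip
The class of $a$ modulo $MQ$ contains infinitely many primes. If $a>1$, it also contains infinitely many powers of $a$.

\subsection{A family of cyclic $(r,\delta)$-LRCs}\label{subsec:family}

In this subsection and in Sections~\ref{sec:qm} and~\ref{sec:three}, $\ell$ is prime and $m\ge2$ is admissible. We fix an integer $q_0$ of order $m$ modulo $\ell$ and $q_0$-invariant sets $L,G$ as in~(\ref{eq:LG}). We write
\[ G\setminus\{0\}=\{\rho_{e,s}=\rho_eq_0^{\,s}\ :\ 1\le e\le g,\ 0\le s<m\}. \]

Let $q\equiv q_0\pmod\ell$ be a power of a good prime, and let $N\ge2$ be coprime to $q\ell$. Let $b:G\to\bZ_N$ satisfy $b(q\rho)=qb(\rho)$. Identify $\bZ_{\ell N}$ with $\bZ_\ell\times\bZ_N$. The set
\[ (L\times\bZ_N)\ \cup\ \{(\rho,b(\rho)):\rho\in G\} \]
is $q$-invariant, so it is the defining set of a cyclic code $\C_b$ of length $\ell N$ over $\bF_q$.

For a vector $c=(c_j)_{j\in\bZ_\ell}$ put $\widehat c(\rho)=\sum_jc_j\zeta^{\rho j}$. Take $\alpha=\zeta\beta$ with $\beta$ a generator of $\R_N$, and label the $i$-th coordinate by $(i\bmod\ell,\beta^i)$. A codeword of $\C_b$ is then a family $(c_y)_{y\in\R_N}$ of vectors in $\bF_q^\ell$ such that
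\begin{equation}\label{eq:checks}
\widehat{c_y}(\rho)=0\quad(\rho\in L,\ y\in\R_N),\qquad\quad \sum_{y\in\R_N}\widehat{c_y}(\rho)\,y^{b(\rho)}=0\quad(\rho\in G).
\end{equation}

Let $K$ be $\overline\bQ$, or $\overline{\bF}_p$ with $p$ good. A {\it pattern} is a tuple $P=(S_1,\dots,S_t)$ of subsets of $\bZ_\ell$ with $|S_i|\ge\delta$ and $\sum_i|S_i|\le d-1$. There are finitely many patterns. Let $V_i$ be the space of vectors $c\in K^\ell$ supported in $S_i$ with $\widehat c(\rho)=0$ for all $\rho\in L$. Since the minors of $(\zeta^{ij})$ do not vanish, $V_i$ has dimension $k_i=|S_i|-\delta+1$, and
\begin{equation}\label{eq:gp}
\mbox{any $k_i$ of the forms $c\mapsto\widehat c(\rho)$, $\rho\in G$, are a basis of the dual of $V_i$.}
\end{equation}
Put $k_P=\sum_ik_i$. Then
\begin{equation}\label{eq:slack}
h\ \ge\ k_P+(t-1)(\delta-1).
\end{equation}
Fix a basis of each $V_i$ over the field generated by $\zeta$. For an array $z=(z_{\rho,i})$ over an extension of $K$, let $H_P(z)$ be the $h\times k_P$ matrix of the map
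\[ (c_1,\dots,c_t)\longmapsto\Big(\sum_{i=1}^t\widehat{c_i}(\rho)\,z_{\rho,i}\Big)_{\rho\in G}. \]

\begin{lem}\label{lem:criterion}
Suppose that $H_P\big((y_i^{\,b(\rho)})\big)$ has rank $k_P$ for every pattern with $t\ge2$ and all distinct $y_1,\dots,y_t\in\R_N$. Then $\C_b$ is an optimal cyclic $(r,\delta)$-LRC with parameters $[\ell N,\,rN-h,\,d]$.
\end{lem}
\pf By~(\ref{eq:checks}), each non-zero $c_y$ has weight at least $\delta$, which gives the locality. Counting zeros gives the dimension $k=rN-h$. As $h<r$, we have $\lceil k/r\rceil=N$, so the right side of~(\ref{eq:singleton}) equals $d$. A non-zero codeword of weight less than $d$ would give a pattern $P$ and a non-zero kernel vector of $H_P((y_i^{\,b(\rho)}))$. This is impossible by~(\ref{eq:gp}) if $t=1$, and by hypothesis if $t\ge2$. \EOP

\medskip
We bound ranks by valuations, as in the comparison of tropical and ordinary rank~\cite{DSS}.

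\begin{lem}\label{lem:ties}
Let $F\supset K$ be a field with a real valuation $v$ that is trivial on $K$, and let $z_{\rho,i}\in F^*$. Suppose that the rows of $H_P(z)$ indexed by $R\subset G$ have rank less than $k_P$. Then there are a non-empty set $I\subset\{1,\dots,t\}$ and real numbers $\nu_i$, $i\in I$, such that
\[ \min_{i\in I}\big(\nu_i+v(z_{\rho,i})\big) \]
is attained at least twice for at least $|R|-k_P+|I|$ rows $\rho\in R$. We call these rows {\rm tied}.
\end{lem}
\pf Take a non-zero kernel vector $(c_i)$ of these rows. Let $I=\{i:c_i\ne0\}$, and let $\nu_i$ be the least valuation of an entry of $c_i$. Then $v(\widehat{c_i}(\rho))\ge\nu_i$ for all $\rho$. By~(\ref{eq:gp}), the inequality is strict for at most $k_i-1$ elements $\rho\in G$. Discard all these rows; there are at most $k_P-|I|$ of them. In each remaining row of $R$, the terms of the vanishing sum $\sum_{i\in I}\widehat{c_i}(\rho)z_{\rho,i}$ have valuations $\nu_i+v(z_{\rho,i})$. The smallest of these must occur twice. \EOP

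\section{Zeros of optimal cyclic $(r,\delta)$-LRCs}\label{sec:upper}

In this section $\ell$ need not be prime. That long optimal LRCs have disjoint repair sets is a familiar fact; see~\cite{GXY,CMST}, and~\cite{CS,ZSY} for cyclic and constacyclic codes. We include a proof of the version that we need.

\begin{lem}\label{lem:cosets}
Let $\C$ be an optimal cyclic $(r,\delta)$-LRC with parameters $[n,k,d]$ and $n\ge4\ell^4$. Then $\ell\mid n$, and the restriction of $\C$ to the subgroup of order $\ell$ of $\bZ_n$ is an $[\ell,r,\delta]$ MDS code.
\end{lem}
\pf Equality in~(\ref{eq:singleton}) gives $n-k\le d-1+k(\delta-1)/r$, that is,
\begin{equation}\label{eq:klow}
\ell k\ge rn-r(d-1).
\end{equation}
Let $S$ be a repair set. All its translates are repair sets, and we cover $\bZ_n$ by adding translates one at a time. Any $\delta-1$ symbols of a repair set are determined by the others. So a translate that brings $a\ge1$ new coordinates raises the rank by at most $\max(0,a-\delta+1)$. This is at most $ra/\ell$, and it is at most $(ra-1)/\ell$ if $a<\ell$.

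Suppose that $S$ is not a coset of a subgroup of order $\ell$. Then either $|S|<\ell$, or some translate $S'\ne S$ meets $S$. Put $U=S$ in the first case and $U=S\cup S'$ in the second. Since $|U|<2\ell$, a greedy choice gives more than $n/(4\ell^2)$ disjoint translates of $U$. Cover these first. Each of them produces a step with $1\le a<\ell$, so $\ell k<rn-n/(4\ell^2)$. Together with~(\ref{eq:klow}) this gives $n<4\ell^2r(d-1)<4\ell^4$, a contradiction.

Hence we may take $S$ to be the subgroup of order $\ell$. If $\dim\C|_S\le r-1$, then $\ell k\le(r-1)n$, and~(\ref{eq:klow}) gives $n\le r(d-1)$, which is false. So $\C|_S$ has dimension $r$ and is MDS. \EOP

\begin{theorem}\label{thm:upper}
Let $\C$ be an optimal cyclic $(r,\delta)$-LRC over $\bF_q$ of length $n\ge4\ell^4$ and distance $d$, where $2\delta<d\le\ell$. Then $\ell\mid n$ and
\[ n\mid(q^m-1), \]
where $m$ is the order of $q$ modulo $\ell$. If $\ell$ is prime, then $m$ is admissible.
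\end{theorem}
\pf Write $n=\ell N$ and $\zeta=\alpha^N$. Let $\C_0$ be the cyclic MDS code of Lemma~\ref{lem:cosets}, and let $L\subset\bZ_\ell$ be its defining set. Let $\widetilde\C\supset\C$ be the code of all words whose restriction to each coset of $N\bZ_n$ lies in $\C_0$. It is the direct sum of $N$ copies of $\C_0$, and it is cyclic with defining set $\{e:e\bmod\ell\in L\}$.

Let $E$ be the rest of the defining set of $\C$. Then $E$ is $q$-invariant and $k=rN-|E|$. Equality in~(\ref{eq:singleton}) reads
\[ d=|E|+\delta+\lfloor|E|/r\rfloor(\delta-1). \]
Since $d\le\ell$, this forces $|E|=h$.

Let $G$ be the image of $E$ in $\bZ_\ell$. The words of $\C$ supported on $N\bZ_n$ form a cyclic code of length $\ell$ with defining set $L\cup G$. This code is non-zero because $|L\cup G|\le d-1<\ell$, and its distance is at least $d$. By the Singleton bound, $|G|=h$. So the elements of $E$ are distinct modulo $\ell$. The sets $L,G$ satisfy~(\ref{eq:LG}), which proves admissibility for prime $\ell$.

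For $e\in E$, the element $eq^m$ lies in $E$ and is congruent to $e$ modulo $\ell$. Hence $eq^m=e$ in $\bZ_n$. Put $u=q^m-1$. Then $\alpha^{eu}=1$ for all $e\in E$, so
\[ c(x)-x^uc(x)\in\C\qquad\mbox{for every } c(x)\in\widetilde\C. \]
If $c$ has weight $\delta$, this word has weight at most $2\delta<d$, so it is zero. The words of weight $\delta$ span $\widetilde\C$. Hence the shift by $u$ fixes every word of $\widetilde\C$. But any two distinct coordinates of $\widetilde\C$ are independent, because $\C_0$ is MDS of dimension $r\ge2$. Therefore $n\mid u$. \EOP

\begin{remark}
If $q\equiv1\pmod\ell$, Theorem~\ref{thm:upper} shows that the restriction $n\mid(q-1)$ in~{\rm\cite{Tamo,Chen2018,QZF}} is unavoidable in this range of $d$. If $\ell$ is prime and $\delta\ge3$, it gives $n<q^{\delta-1}$. In that case cyclic codes cannot reach the length $\Omega(q^\delta)$ of~{\rm\cite{CMST}}. Multiplicative orders are also used in~{\rm\cite{LCLL}} to bound the length of cyclic MDS codes.
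\end{remark}

\section{Optimal cyclic $(r,\delta)$-LRCs with length $n$ for $n\mid(q^m-1)$}\label{sec:qm}

We keep the notation of Subsection~\ref{subsec:family}. In this section $N$ divides $q^m-1$. We put $b(0)=0$ if $0\in G$, so $b$ is determined by the values $b(\rho_e)$, which are arbitrary.

\subsection{The construction for $d\le3\delta$}

Here every pattern has $t\le2$, and a single valuation is enough. Let $\sigma$ be the cyclic shift on $\bC^m$, given by $(\sigma\chi)_{j+1}=\chi_j$ for $j\in\bZ_m$.

\begin{lem}\label{lem:position}
There are $\chi_1,\dots,\chi_g\in\bZ^m$ with the following property. For all $w\in\bC^m\setminus\{0\}$ and $\nu\in\bC$, at most $m$ pairs $(e,s)$ with $1\le e\le g$ and $0\le s<m$ satisfy $w\cdot\sigma^s\chi_e=\nu$.
\end{lem}
\pf Fix a set of $m+1$ pairs, and let $J_e$ be the set of those $s$ for which $(e,s)$ belongs to it. Let $w\ne0$, and let $j$ be the dimension of the span of the shifts of $w$. Since $\sigma$ has distinct eigenvalues, there are only finitely many possibilities for this span.

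Any $j$ cyclically consecutive shifts of $w$ are independent. By averaging, some window of $j$ consecutive residues contains at least $|J_e|j/m$ elements of $J_e$. So our $m+1$ equations, viewed as linear equations in $(\chi_1,\dots,\chi_g)\in\bC^{mg}$, have rank at least $(m+1)j/m>j$. For a given span, the pairs $(w,\nu)$ up to scaling form a family of dimension $j$. Hence the tuples $(\chi_e)$ that satisfy the equations for some $(w,\nu)$ lie in a proper subvariety of $\bC^{mg}$. There are finitely many sets of pairs, and $\bZ^{mg}$ is Zariski dense. \EOP

\begin{theorem}\label{thm:two}
Let $\ell$ be prime, let $m\ge2$ be admissible, and assume $d\le3\delta$ and $m\le\delta$. Let $q_0$ be a power of a good prime, of order $m$ modulo $\ell$. Then there is a constant $c>0$ such that, for infinitely many powers $q\equiv q_0\pmod\ell$ of $q_0$, there is an optimal cyclic $(r,\delta)$-LRC over $\bF_q$ with distance $d$ and length $n\ge cq^m$.
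\end{theorem}
\pf Let $K$ be the algebraic closure of $\bF_{q_0}$, and take $\chi_e$ as in Lemma~\ref{lem:position}. Let $R=G\setminus\{0\}$ and $f=h-|R|\in\{0,1\}$. If $f=1$, then $0\notin L$, so $m\mid(\delta-1)$. Hence $m\le\delta-f$ in both cases.

Fix a pattern $P$ with $t=2$. For $x\in(K^*)^m$ put $z_{\rho_{e,s},1}=1$ and $z_{\rho_{e,s},2}=x^{\sigma^s\chi_e}$. Let $Y_P$ be the closed set of those $x$ for which the rows $R$ of $H_P(z)$ have rank less than $k_P$. We claim that $Y_P$ is finite.

Otherwise $Y_P$ contains an irreducible curve. Some coordinate is non-constant on this curve, so its function field has a valuation $v$ with $w=(v(x_j))_j\ne0$. By Lemma~\ref{lem:ties} and~(\ref{eq:slack}), there are at least $\delta-1-f+|I|>0$ tied rows. So $|I|=2$, and at least $\delta+1-f>m$ pairs $(e,s)$ satisfy $w\cdot\sigma^s\chi_e=\nu_1-\nu_2$. This contradicts Lemma~\ref{lem:position}.

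The coordinates of the finitely many points of the sets $Y_P$ are roots of unity. Let $M$ be $\ell$ times the product of their orders; it is coprime to $q_0$. By Lemma~\ref{lem:rough}, there are a constant $Q$ and infinitely many powers $q\equiv q_0\pmod\ell$ of $q_0$ for which $N=(q^m-1)/Q$ is coprime to $M$. For such $q$ put
\[ b(\rho_{e,s})=q^s\sum_{j=0}^{m-1}\chi_{e,j}\,q^j . \]
Let $y_1\ne y_2$ be in $\R_N$, and put $y=y_2/y_1$ and $x=(y,y^q,\dots,y^{q^{m-1}})$. Then $y^{b(\rho_{e,s})}=x^{\sigma^s\chi_e}$. The order of $y$ does not divide $M$, so $x\notin Y_P$. Rescaling rows does not change the rank, so Lemma~\ref{lem:criterion} applies. \EOP

\begin{corollary}
Let $\ell$ be prime, $\delta\ge3$ and $2\delta<d\le\min(3\delta,\ell)$. Let $m^*$ be the largest admissible integer. Then optimal cyclic $(r,\delta)$-LRCs of distance $d$ have length $O(q^{m^*})$, and length $\Omega(q^{m^*})$ is attained for infinitely many $q$.
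\end{corollary}
\pf We have $m^*\le\delta-1$, so Theorems~\ref{thm:upper} and~\ref{thm:two} apply when $m^*\ge2$. When $m^*=1$, the lower bound is given by the codes of length $q-1$ in~\cite[Corollary~4.2]{QZF}. \EOP

\begin{example}
Let $\delta=2$, $d=6$ and $m=2$, and let $\ell\ge7$ be prime. No three of the points $(1,0),(0,1),(2,0),(0,2)$ are collinear, so we may take $\chi_1=(1,0)$ and $\chi_2=(2,0)$. Take $L=\{0\}$, $\rho_1=1$ and $\rho_2=2$. For the fields in Theorem~\ref{thm:two}, the defining set $\ell\bZ_n\cup\{1,2,q,2q\}$ gives an optimal cyclic $(\ell-1,2)$-LRC of distance $6$ and length $n=\ell(q^2-1)/Q$.
\end{example}

The case $\delta=2$, $d=5$ has $m=3>\delta$ and needs a separate argument.

\begin{prop}\label{prop:five}
Let $\ell=r+1$ be a prime with $\ell\equiv1\pmod3$. For infinitely many $q$ there is an optimal cyclic $(r,2)$-LRC of distance $5$ and length $\Omega(q^2)$.
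\end{prop}
\pf Let $q_0$ be a good prime of order $3$ modulo $\ell$. Take $L=\{0\}$, $G=\{1,q_0,q_0^2\}$ and $b(q_0^s)=q^s$, with $N\mid(q^2+q+1)$. In a pattern with $t=2$, each $V_i$ is spanned by one vector $c_i$, and $\widehat{c_i}(\rho)\ne0$ on $G$ by~(\ref{eq:gp}). Put $y=y_2/y_1$. A drop in rank means that $y^{q^s}=\theta\,\widehat{c_1}(q_0^s)/\widehat{c_2}(q_0^s)$ for $s=0,1,2$ and some $\theta$. Since $y^{1+q+q^2}=1$, the value of $\theta^3$ is determined by the pattern. So $y$ lies in a finite set that does not depend on $q$. We finish as in Theorem~\ref{thm:two}, using Lemma~\ref{lem:rough} with $\Phi(q)=q^2+q+1$. \EOP

\medskip
This length has the best possible order even among all linear codes, by the bound $O(q^2)$ for $d=5$ in~\cite{GXY}.

\subsection{Choosing the zeros one coset at a time}

When $t\ge3$, a curve need not have a valuation that separates all $t$ repair sets at once. The next proposition lets us avoid this difficulty.

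Let $K$ be algebraically closed. An {\it exponential system} consists of a torus $X=(K^*)^D$, a finite set $\M\subset\bZ^D$, and a finite set $\cF$ of functions of the form
\begin{equation}\label{eq:Delta}
\Delta(x,a)=\sum_{\mu_1,\dots,\mu_g\in\M}\lambda_{\mu_1,\dots,\mu_g}\prod_{e=1}^g(x^{\mu_e})^{a_e},\qquad x\in X,\quad a\in\bZ^g,
\end{equation}
with coefficients in $K$. A point $x$ is {\it $M$-free} if no $x^{\mu-\mu'}$ with $\mu,\mu'\in\M$ is an $M$-th root of unity other than $1$. An irreducible closed set $B\subset X$ with generic point $\eta$ is {\it regular} if each $\eta^{\mu-\mu'}$ is either equal to $1$ or not a root of unity.

\begin{prop}\label{prop:choice}
Given finitely many exponential systems with the same $g$, there are $A\in\bZ^g$ and an integer $M\ge1$, non-zero in $K$, such that the following holds in each system. For every $M$-free point $x$ there are a regular set $B\ni x$, with generic point $\eta$, and a set $E\subset\{1,\dots,g\}$ with $|E|\le\dim B$, such that
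\[ \Delta(x,A)\ne0 \]
for every $\Delta\in\cF$ that does not depend on any $a_e$ with $e\in E$ and for which $\Delta(\eta,\cdot)$ is not identically zero on $\bZ^g$.
\end{prop}
\pf We choose $A_1,\dots,A_g$ in turn, for all the systems at once. When $A_1,\dots,A_e$ have been chosen ($e\ge0$), define the closed sets
\[ Y_e(\Delta)=\{x\in X:\ \Delta(x,A_1,\dots,A_e,a_{e+1},\dots,a_g)=0\ \mbox{ for all }a_{e+1},\dots,a_g\in\bZ\}. \]
Put $\cB_{-1}=\{X\}$. Let $\cB_e$ be the smallest family that contains $\cB_{e-1}$ and, with each of its members $B$, contains the irreducible components of all the sets $B\cap Y_e(\Delta)$. Each $\cB_e$ is finite, since a proper irreducible closed subset has smaller dimension. We choose $A_e$ so that, for all $\Delta\in\cF$ and all regular $B\in\cB_{e-1}$,
\begin{equation}\label{eq:keep}
B\not\subset Y_{e-1}(\Delta)\quad\Longrightarrow\quad B\not\subset Y_e(\Delta).
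\end{equation}

To see that this is possible, let $B\not\subset Y_{e-1}(\Delta)$ be regular with generic point $\eta$. For suitable $a_{e+1},\dots,a_g$, the function
\[ \phi(u)=\Delta(\eta,A_1,\dots,A_{e-1},u,a_{e+1},\dots,a_g) \]
is not identically zero on $\bZ$. It has the form $\sum_j\kappa_j\beta_j^u$ with at most $|\M|$ terms, and by regularity no ratio $\beta_j/\beta_{j'}$ with $j\ne j'$ is a root of unity. By the Vandermonde determinant, $\phi$ does not vanish on any arithmetic progression of $|\M|$ terms. Van der Waerden's theorem~\cite{vdW} says that a finite colouring of the positive integers has arbitrarily long monochromatic progressions. So the zero sets of our finitely many functions $\phi$ do not cover the positive integers. Take $A_e$ outside all of them.

On each non-regular member of $\cB_g$, some $x^{\mu-\mu'}$ is constant and equal to a root of unity other than $1$. Let $M$ be the product of the orders of these roots. Then an $M$-free point $x$ lies on regular members only.

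Given such a point $x$, put $B_{-1}=X$. For $e=0,\dots,g$, let $B_e$ be a minimal member of $\cB_e$ with $x\in B_e\subset B_{e-1}$. By minimality,
\begin{equation}\label{eq:min}
x\in Y_e(\Delta)\quad\Longrightarrow\quad B_e\subset Y_e(\Delta).
\end{equation}
Put $B=B_0$ and $E=\{e\ge1:B_e\ne B_{e-1}\}$. Then $|E|\le\dim B$.

Let $\Delta$ be as in the statement. We show by induction that $x\notin Y_e(\Delta)$. For $e=0$ this follows from~(\ref{eq:min}), because $B\not\subset Y_0(\Delta)$. Suppose that $x\notin Y_{e-1}(\Delta)$. If $e\in E$, then $Y_e(\Delta)=Y_{e-1}(\Delta)$. If $e\notin E$, then $B_e=B_{e-1}\not\subset Y_e(\Delta)$ by~(\ref{eq:keep}), and~(\ref{eq:min}) gives $x\notin Y_e(\Delta)$. The case $e=g$ says that $\Delta(x,A)\ne0$. \EOP

\begin{remark}\label{rem:special}
Suppose that $\Delta(\eta,a)=0$ for all $a\in\bZ^g$. Distinct characters of $\bZ^g$ are linearly independent. So the coefficients in~{\rm(\ref{eq:Delta})} sum to zero over each class of tuples $(\mu_e)$ having the same value of $(\eta^{\mu_1},\dots,\eta^{\mu_g})$.

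Let $\Gamma$ be the multiplicative group generated by the coordinates of $\eta$, and let $w:\Gamma\to\bR$ be a homomorphism. It follows that the sum~{\rm(\ref{eq:Delta})} still vanishes when $(x^{\mu_e})^{a_e}$ is replaced by $T^{a_ew(\eta^{\mu_e})}$, for any real numbers $a_e$. This identity is read in the fraction field of the group algebra $K[T^{\bR}]$, which has a valuation with $v(T^a)=a$.
\end{remark}

\subsection{The construction for arbitrary distance}

\begin{theorem}\label{thm:main}
Let $\ell$ be prime, $2\delta<d\le\ell$, and let $m\ge2$ be admissible with $m^2<\delta$. Let $q_0$ have order $m$ modulo $\ell$. Then there are optimal cyclic $(r,\delta)$-LRCs over $\bF_q$ with distance $d$ and length $\Omega(q^m)$ for each of the following sets of fields, in all of which $q\equiv q_0\pmod\ell$:
\begin{description}
\item[{\rm(1)}] infinitely many powers $q$ of $q_0$, if $q_0$ is a power of a good prime;
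\item[{\rm(2)}] all sufficiently large primes $q$ in some coprime residue class.
\end{description}
\end{theorem}
\pf Let $K$ be the algebraic closure of $\bF_{q_0}$ in case (1), and let $K=\overline\bQ$ in case (2). Fix a pattern $P$ with $t\ge2$. Let $X$ be the torus of arrays $x=(x_{s,i})$, $0\le s<m$, $1\le i\le t$, with $x_{s,1}=1$. Its dimension is $D=m(t-1)$. Let $\epsilon_{s,i}\in\bZ^D$ be the exponent vector of $x_{s,i}$, so that $\epsilon_{s,1}=0$.

Let $H(x,a)$ be the matrix $H_P(z)$ with
\[ z_{\rho_{e,s},i}=x_{s,i}^{a_e},\qquad\mbox{and}\qquad z_{0,i}=1\ \mbox{ if }0\in G. \]
Its $k_P\times k_P$ minors have the form~(\ref{eq:Delta}), where $\M$ consists of all sums $\sum_{s=0}^{m-1}\epsilon_{s,i_s}$. Apply Proposition~\ref{prop:choice} to these systems, one for each pattern, to obtain $A$ and $M$. We may assume that $\ell\mid M$.

\medskip
\noindent{\it Claim. If $x$ is $M$-free and $x_{s,i}\ne x_{s,j}$ for all $s$ and all $i\ne j$, then $H(x,A)$ has rank $k_P$.}

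\medskip
Take $B$, $\eta$ and $E$ from Proposition~\ref{prop:choice}. Let $\Gamma$ be the group generated by the coordinates of $\eta$, let $\lambda$ be its rank, and put $\gamma=D-\lambda\ge0$. Then $|E|\le\dim B\le\lambda$. Let $R$ be obtained from $G$ by deleting all $\rho_{e,s}$ with $e\in E$. By~(\ref{eq:slack}) and $\delta-1\ge m^2$,
\begin{equation}\label{eq:Rsize}
|R|\ \ge\ k_P+m^2(t-1)-m\lambda\ =\ k_P+m\gamma\ \ge\ k_P+\gamma .
\end{equation}

Suppose that the claim fails. By Proposition~\ref{prop:choice}, every $k_P\times k_P$ minor in the rows $R$ then vanishes at $\eta$ for all $a\in\bZ^g$. Choose a homomorphism $w:\Gamma\to\bR$ whose kernel is the torsion subgroup, and put $w_{s,i}=w(\eta_{s,i})$. For $i\ne j$ we have $\eta_{s,i}\ne\eta_{s,j}$, because $x\in B$. Since $B$ is regular, it follows that $w_{s,i}\ne w_{s,j}$. The linear map $\omega:\bQ^D\to\bR$ with $\omega(\epsilon_{s,i})=w_{s,i}$ has a kernel of dimension $\gamma$.

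Choose real numbers $a_1,\dots,a_g$ that are linearly independent over the field generated by the $w_{s,i}$. By Remark~\ref{rem:special}, the rows $R$ have rank less than $k_P$ when $z_{\rho_{e,s},i}=T^{a_ew_{s,i}}$ and $z_{0,i}=1$. By Lemma~\ref{lem:ties} and~(\ref{eq:Rsize}), there are $I$ and $(\nu_i)_{i\in I}$ with at least $\gamma+|I|$ tied rows.

For each tied row, choose two indices $i\ne j$ that attain the minimum, and draw an edge from $i$ to $j$. This gives a multigraph on $I$. To the edge of the row $\rho_{e,s}$ attach the vector $u=\epsilon_{s,i}-\epsilon_{s,j}$. The tie says that
\begin{equation}\label{eq:tie}
\nu_j-\nu_i=a_e\,\omega(u).
\end{equation}
To the edge of the row $0$, if there is one, attach $u=0$; for this edge $\nu_j=\nu_i$.

Fix $s$. The lines $\tau\mapsto\nu_i+\tau w_{s,i}$, $i\in I$, have distinct slopes, and the edges of the rows $\rho_{e,s}$ come from distinct corners $\tau=a_e$ of their lower envelope. So the intervals between $w_{s,i}$ and $w_{s,j}$ belonging to different edges have disjoint interiors. These edges therefore form a forest. Different values of $s$ use different coordinates of $\bQ^D$. Hence the vectors $u$ of all edges, other than that of the row $0$, are linearly independent.

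Let $W$ be the cycle space of the multigraph over $\bQ$. Then
\[ \dim W\ge(\gamma+|I|)-(|I|-1)=\gamma+1 . \]
For $f\in W$ put $\psi(f)=\sum f(\varepsilon)u(\varepsilon)$, the sum being over all edges $\varepsilon$. The map $\psi$ is injective, because a single edge carries no cycle. The differences $\nu_j-\nu_i$ sum to zero along $f$. So~(\ref{eq:tie}) gives
\[ \sum_{e=1}^ga_e\sum_{\varepsilon}f(\varepsilon)\,\omega(u(\varepsilon))=0, \]
where the inner sum runs over the edges of the rows $\rho_{e,0},\dots,\rho_{e,m-1}$. By the choice of the $a_e$, every inner sum is zero. Thus $\psi$ embeds $W$ in the kernel of $\omega$, which has dimension $\gamma$. This contradiction proves the claim.

\medskip
In case (2), the claim holds over $\overline\bQ$ for every primitive $\ell$-th root $\zeta$, by conjugation. With $A$ and $M$ fixed, it is a first-order statement about algebraically closed fields. So it also holds over $\overline{\bF}_p$ for all large $p$.

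Now apply Lemma~\ref{lem:rough} with $\Phi(q)=q^m-1$. In case (1) take $a=q_0$. In case (2) take any $a>1$ that is coprime to $M$ and congruent to $q_0$ modulo $\ell$. For $q\equiv a\pmod{MQ}$, the number $N=(q^m-1)/Q$ is coprime to $M$. Put $b(\rho_{e,s})=A_eq^s$.

For distinct $y_1,\dots,y_t\in\R_N$, the point $x_{s,i}=(y_i/y_1)^{q^s}$ satisfies the hypotheses of the claim. The matrix $H(x,A)$ agrees with $H_P((y_i^{\,b(\rho)}))$ up to row scaling. By Lemma~\ref{lem:criterion}, $\C_b$ is optimal, and its length is $\ell(q^m-1)/Q$. \EOP

\medskip
By Theorem~\ref{thm:upper}, over each of these fields (with $q$ large) the length is within a constant factor of the largest possible one.

\begin{example}
Let $\delta=5$. Then $m=2$ is admissible for every prime $\ell=r+4$ and every $d$ with $11\le d\le\ell$. So there are optimal cyclic $(r,5)$-LRCs of length $\Theta(q^2)$ at all these distances. For $\delta=10$, $r=34$ and $d=43$, the order $m=3$ is admissible, and we obtain length $\Theta(q^3)$. In general, one may take any $m\ge2$, $\delta=m^2+1$, any $d>2\delta$ with $d\equiv1\pmod m$, and any prime $\ell\ge d$ with $\ell\equiv1\pmod m$.
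\end{example}

\section{Optimal cyclic $(r,\delta)$-LRCs of super-linear length for $\delta\ge3$}\label{sec:three}

Theorem~\ref{thm:main} needs $\delta\ge5$. For smaller $\delta$ we take $m=2$ and use only a large subgroup of $\R_{q+1}$, multiplied by a fixed subgroup of $\bF_q^*$. The first factor contributes one dimension for each repair set instead of two. The second factor is handled by the following standard lifting argument.

\begin{lem}\label{lem:lift}
Let $\cN\subset\bZ^t$ be finite. For every sufficiently large prime $N_1$ and every $\xi\in\R_{N_1}^{\,t}$ over $\overline\bQ$, there is $u\in\bZ^t$ with the following properties.
\begin{description}
\item[{\rm(1)}] For $\kappa,\kappa'\in\cN$, we have $\xi^\kappa=\xi^{\kappa'}$ if and only if $\kappa\cdot u=\kappa'\cdot u$.
\item[{\rm(2)}] If $\sum_{\kappa\in\cN}\lambda_\kappa\xi^\kappa=0$ with $\lambda_\kappa\in\bQ(\zeta)$, then $\sum_{\kappa\in\cN}\lambda_\kappa T^{\kappa\cdot u}=0$.
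\end{description}
\end{lem}
\pf For large $N_1$, every subset of $\cN-\cN$ has the same rank modulo $N_1$ as over $\bQ$. Hence the rational span of $\{\kappa\in\cN-\cN:\xi^\kappa=1\}$ contains no other element of $\cN-\cN$. Take $u$ orthogonal to this span and to no other element of $\cN-\cN$. This gives (1).

If $N_1\ne\ell$, the $N_1$-th cyclotomic polynomial is irreducible over $\bQ(\zeta)$. So any $N_1-1$ distinct elements of $\R_{N_1}$ are linearly independent over $\bQ(\zeta)$. When $N_1>|\cN|$, the $\lambda_\kappa$ must therefore sum to zero over each value of $\xi^\kappa$. Now (2) follows from (1). \EOP

\begin{theorem}\label{thm:three}
Let $\ell$ be prime, $\delta\ge3$ and $2\delta<d\le\ell$, and assume that $\delta$ is odd or $d$ is even. For every sufficiently large prime $N_1$, there are infinitely many primes $q$ for which there is an optimal cyclic $(r,\delta)$-LRC over $\bF_q$ with distance $d$ and length $N_1(q+1)/2$.
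\end{theorem}
\pf Take $m=2$, $q_0=\ell-1$ and $K=\overline\bQ$. Index the elements of $G$ by $e=\pm1,\dots,\pm g$, together with $e=0$ if $0\in G$, where $\rho_{-e}=-\rho_e$ and $\rho_0=0$. Put $a_{-e}=-a_e$ and $a_0=0$.

Fix a pattern $P$ with $t\ge2$. Let $X$ be the torus of points $x=(x_1,\dots,x_t)$ with $x_1=1$. Let $H(x,\xi,a)$ be the matrix $H_P(z)$ with
\[ z_{\rho_e,i}=x_i^{a_e}\,\xi_i^{|e|}. \]
Its $k_P\times k_P$ minors have the form~(\ref{eq:Delta}), where $\M$ consists of the exponent vectors of the quotients $x_i/x_j$. Their coefficients are $\bQ(\zeta)$-linear combinations of monomials $\xi^\kappa$, with $\kappa$ in a finite set $\cN$. Enlarge $\cN$ so that it contains the unit vectors.

Let $N_1>\ell$ be a prime for which Lemma~\ref{lem:lift} holds for all patterns. Apply Proposition~\ref{prop:choice} to the systems given by all patterns and all $\xi\in\R_{N_1}^{\,t}$, to obtain $A$ and $M$.

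\medskip
\noindent{\it Claim. If $x$ is $M$-free, $\xi\in\R_{N_1}^{\,t}$, and the pairs $(x_i,\xi_i)$ are distinct, then $H(x,\xi,A)$ has rank $k_P$.}

\medskip
Take $B$, $\eta$ and $E$ from Proposition~\ref{prop:choice}, and let $t'$ be the number of distinct coordinates of $\eta$. Then $|E|\le\dim B\le t'-1$. Let $R$ be obtained from $G$ by deleting $\rho_{\pm e}$ for $e\in E$. By~(\ref{eq:slack}) and $\delta\ge3$,
\[ |R|\ \ge\ k_P+2(t-1)-2(t'-1)\ \ge\ k_P+t-t'. \]

Suppose that the claim fails. Then all $k_P\times k_P$ minors in the rows $R$ vanish at $\eta$ for every $a$. Choose $w$ as in the proof of Theorem~\ref{thm:main}, put $w_i=w(\eta_i)$, and take $u$ from Lemma~\ref{lem:lift}. By regularity, $w_i=w_j$ if and only if $\eta_i=\eta_j$. If this holds with $i\ne j$, then $x_i=x_j$, so $\xi_i\ne\xi_j$ and $u_i\ne u_j$.

Choose a real number $\Lambda$ such that $\Lambda|w_i-w_j|>|u_i-u_j|$ whenever $w_i\ne w_j$. Apply Remark~\ref{rem:special} with $a_e=e\Lambda$, and apply Lemma~\ref{lem:lift}(2) to each vanishing sum of coefficients. We find that the rows $R$ have rank less than $k_P$ when
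\[ z_{\rho_e,i}=T^{\,e\Lambda w_i+|e|u_i}. \]
By Lemma~\ref{lem:ties}, there are $I$ and $(\nu_i)$ with at least $t-t'+|I|$ tied rows. We now count the tied rows in another way. Divide $I$ into $t_I$ classes according to the value of $w_i$.

Suppose that $i$ attains the minimum in row $e$, and that $j$ attains it in row $e'>e$. Adding the two inequalities gives
\[ (e'-e)\Lambda(w_j-w_i)\le(|e'|-|e|)(u_i-u_j), \]
so $w_j\le w_i$. Hence at most $t_I-1$ rows have minimizers in two different classes.

Within a class $J$, the lines $\tau\mapsto\nu_i+\tau u_i$ have distinct slopes, so their lower envelope has at most $|J|-1$ corners. Each corner $\tau=|e|$ accounts for at most two rows. The number of tied rows is therefore at most
\[ t_I-1+2(|I|-t_I)\ =\ |I|-1+(|I|-t_I)\ \le\ |I|-1+t-t'. \]
This contradiction proves the claim.

\medskip
As before, the claim also holds over $\overline{\bF}_p$ for all large $p$. Let $q$ be a large prime such that $q\equiv\ell-1\pmod{\ell^2}$, $q\equiv1\pmod4$, and $q\equiv1$ modulo every odd prime factor of $MN_1$ other than $\ell$. There are infinitely many such primes. The number $N_2=(q+1)/(2\ell)$ is then coprime to $\ell MN_1$. Put $N=N_1N_2$ and $A_{-e}=-A_e$, $A_0=0$, and define
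\[ b(\rho_e)\equiv|e|\pmod{N_1},\qquad b(\rho_e)\equiv A_e\pmod{N_2}. \]
Since $q\equiv1\pmod{N_1}$ and $q\equiv-1\pmod{\ell N_2}$, we have $b(q\rho)=qb(\rho)$.

Write distinct elements of $\R_N$ as $y_i=\xi_i\theta_i$ with $\xi_i\in\R_{N_1}$ and $\theta_i\in\R_{N_2}$. The claim applies to $x_i=\theta_i/\theta_1$. By Lemma~\ref{lem:criterion}, $\C_b$ is optimal, and its length is $\ell N_1N_2=N_1(q+1)/2$. \EOP

\section{Concluding remark}\label{sec:end}

For $2\delta<d\le r+\delta-1$, the length of a long optimal cyclic $(r,\delta)$-LRC divides $q^m-1$, where $m$ is the order of $q$ modulo $r+\delta-1$. When $r+\delta-1$ is prime, this bound is sharp up to a constant for every admissible $m<\sqrt\delta$, and for every admissible $m\le\delta$ if $d\le3\delta$.

Several cases remain open. Our constructions need $r+\delta-1$ to be prime, and we have not estimated the constants in them. For $d>3\delta$ and $m\ge\sqrt\delta$ we do not know the true exponent; in particular, Theorem~\ref{thm:three} gives no rate of growth for $n/q$. For $\delta=2$ and $d\ge7$ we have no cyclic codes of super-linear length. Our results also do not decide the conjecture of Xing and Yuan~\cite{XY} that optimal LRCs with $\delta=2$ have length at most $q^{1+O(1/d)}$.

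\end{document}
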